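# Quantum flux dynamics and rigorous phase boundary of the lattice gauge-Higgs model simulated by cold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a two-dimensional optical lattice can simulate a U(1) lattice gauge-Higgs model. Its real-time dynamics and phase diagram have been studied by Gross-Pitaevskii and Monte Carlo simulations. Here we treat both rigorously for the quantum Hamiltonian, without truncating the electric field. We first show that the mean field of a released electric flux obeys a linear wave equation, with an error bound that is linear in time and independent of the volume and the hopping. At large hopping, a straight flux of length $\ell$ revives for order $\ell^2$ periods and decays with an explicit envelope. This happens deep in the Higgs phase, so a long-lived flux does not signal confinement. Next, we prove that the confinement-Higgs boundary is a single continuous monotone curve. We bound it at all couplings and find its exact asymptotic form at both ends, in terms of the critical point of the ordinary rotor model. Finally, we give an optimal bound on its displacement by errors in the atomic interactions.

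## I. INTRODUCTION

Cold atoms offer access to the time evolution of lattice gauge theories, which is hard to obtain by classical computation [1]. In one family of proposals, each link of the gauge lattice carries a small condensate. Its phase is the gauge field and its density fluctuation is the electric field [2]. Gauss's law is then enforced only by a finite energy penalty. Kasamatsu, Ichinose and Matsui showed that such a system is a gauge-Higgs (GH) model in the unitary gauge [3].

Kuno, Kasamatsu, Takahashi, Ichinose and Matsui developed the two-dimensional case [4]. They integrated the Gross-Pitaevskii (GP) equations for an electric flux between two charges and drew a phase boundary from its stability. That boundary agreed qualitatively, but not quantitatively, with their Monte Carlo data, and they pointed out that the GP equations underestimate quantum fluctuations. They also proposed two ways to approximate the required interactions.

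Later work extended the numerical study to other dimensions [5], designed other Abelian-Higgs simulators [6], and simulated flux strings in $\mathbb Z_2$ theories [7]. The rigorous results closest to our problem concern different models:

- Euclidean Higgs models with the standard one-link coupling [8];
- rotors with on-site interaction, for which ground-state order [9] and Griffiths inequalities [10] are known;
- critical curves of disordered planar XY models [11];
- Bose gases in the mean-field regime, where an error bound linear in time was obtained recently [12].

To our knowledge, neither the phase boundary nor the quantum flux dynamics of the model of Ref. [4] has been controlled rigorously. In this paper we control both. We use reflection positivity [13], which Lieb and Schupp applied to the checkerboard geometry [14], Ginibre's duplicated variables [15], and a test function of Messager, Miracle-Solé and Pfister [16]. To these we add two estimates. One bounds the nonlinear force by the excitation energy. The other shows that correlations are monotone in the interaction matrix, ordered as a quadratic form. It is an analogue of a known property of lattice Gaussians [17].

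Section II fixes the model. Section III treats the flux dynamics, Sec. IV the phase boundary, and Sec. V imperfect implementations. Section VI concludes, and the proofs are collected in the appendices.

## II. THE GAUGE-HIGGS MODEL OF THE ATOMIC SIMULATOR

The atoms occupy the $N=L^2$ sites $a$ of a periodic square lattice, where $L\ge8$ is a power of two. Mark the plaquettes whose lower left corner has even coordinate sum. Their centers $r$ are the sites of the gauge lattice. Each atomic site belongs to two marked plaquettes and is the link between them.

At large integer filling $\rho_0$, the extended Bose-Hubbard model is approximated by

$$H=\frac V2|\eta|^2+\frac u2|D\eta|^2-K\sum_b\cos\theta_b,\qquad \eta_a=-i\frac{\partial}{\partial\theta_a},\qquad (D\eta)_r=\sum_{a\in r}\eta_a .\tag{1}$$

We identify a nearest-neighbor bond $\{a,a'\}$ with the vector $b=e_a-e_{a'}$ and write $\theta_b=b\cdot\theta$. After an alternating sign change, $\eta$ is the electric field and $D\eta$ is its divergence.

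Equation (1) is the GH Hamiltonian of Ref. [4] with nearest-neighbor hopping, the case simulated there. The parameters are $V=V_0'$, $u=\gamma^{-2}$ and $K=2J\rho_0$, all positive. The axes of the phase diagram are

$$x=V/u=\gamma^2V_0',\qquad y=K/V=2J\rho_0/V_0' .$$

Let $B$ be the matrix with rows $b$, and put

$$A=V+uD^TD,\qquad \Delta=B^TB,\qquad W=V+8u,\qquad \|v\|_A^2=\bar v\cdot Av .$$

Then $V\le A\le W$ and $0\le\Delta\le8$, and the interaction in Eq. (1) is $\frac12\eta\cdot A\eta$. Since $H$ is an elliptic Schrödinger operator on a torus, its ground state $\Omega$ is unique, smooth and positive. We write $G=H-E_0\ge0$ for the excitation energy.

## III. REAL-TIME DYNAMICS: LIFETIME OF AN ELECTRIC FLUX

Let $n\in\mathbb Z^N$ be any flux configuration. We place its static charges $Dn$ in the Gauss term, replacing $D\eta$ by $D(\eta-n)$. Up to a constant, the Hamiltonian becomes

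$$H_n=H-n_s\cdot A\eta,\qquad n_s=(1-VA^{-1})n,\tag{2}$$

where $n_s$ is the screened field of the charges.

The initial state is $e^{in\cdot\theta}\Omega$, that is, a Wilson line applied to the interacting vacuum. It is the ground state of $H_n-Vn\cdot\eta$. It can therefore be prepared with a site potential along the flux, which is switched off at $t=0$.

The corresponding GP equations are

$$\dot\eta=-K\sum_b b\sin\theta_b,\qquad \dot\theta=A(\eta-n_s).\tag{3}$$

Their linearization, with $\eta(0)=n$ and $\theta(0)=0$, has the solution

$$\eta_{\rm lin}(t)=n_s+A^{-1/2}\cos(\hat\omega t)A^{1/2}(n-n_s),\qquad \hat\omega=(KA^{1/2}\Delta A^{1/2})^{1/2}.\tag{4}$$

**Theorem 1.** *For all $L,V,u,K,n$ and $t$, the quantum evolution under $H_n$ satisfies*

$$\big\|\langle\eta(t)\rangle-\eta_{\rm lin}(t)\big\|_A\le30\,|t|\,\|n\|_A\sqrt{W\big(\|n\|_A^2+2W\big)}.\tag{5}$$

The bound contains neither $L$ nor $K$, while the frequencies in Eq. (4) grow as $\sqrt K$. At fixed $x$ and $n$, it controls a number of periods proportional to $\sqrt y$.

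Now consider a straight flux of length $\ell$. Let $\sigma_a=(-1)^j$ on the sites $a=(j,j)$ with $1\le j\le\ell$, and $\sigma_a=0$ elsewhere. Take $n=m\sigma$ with an integer $m\neq0$. The signed fraction of the flux remaining on its path is

$$P(t)=n\cdot\langle\eta(t)\rangle/|n|^2 .$$

**Theorem 2.** *Let $\omega_0=2\sqrt{KV}$ and*

$$\mathcal F_x(\tau)=\int_{-\infty}^{\infty}\frac{dq}{2\pi}\,\frac{4\sin^2(q/2)}{q^2}\,e^{i(6-x)\tau q^2/32}\,J_0\!\Big(\frac{\tau q^2}{16}\Big),\tag{6}$$

*where $J_0$ is the Bessel function. Fix $V,u,m$ and $\tau_0>0$. If $\ell\to\infty$ and $y/\ell^5\to\infty$, then*

$$\limsup_{L\to\infty}\ \sup_{0\le\omega_0t\le\tau_0\ell^2}\Big|P(t)-{\rm Re}\big[e^{i\omega_0t}\mathcal F_x(\omega_0t/\ell^2)\big]\Big|\longrightarrow0 .\tag{7}$$

*With $\eta_{\rm lin}$ in place of $\langle\eta\rangle$, no condition on $y$ is needed.*

Both theorems are proved in Appendix B. The envelope is continuous and $\mathcal F_x(0)=1$. By dominated convergence, $\mathcal F_x(\tau)\to0$ as $\tau\to\infty$, uniformly in $x$.

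The flux therefore vanishes, reverses and revives at a frequency independent of the Gauss penalty. Its lifetime is of order $\ell^2/\omega_0$ for every $x$. The squared density plotted in Ref. [4] shows such vanishing and revival, but it cannot show the reversal.

Two exact properties of the nonlinear equations (3) explain why flux stability is not a test of confinement.

First, close the flux around the torus, so that $\ell=L$ and $D\sigma=0$. Each site adjacent to the line touches two line sites of opposite sign, and their forces on it cancel. Hence $\eta=e(t)\sigma$, $\theta=\chi(t)\sigma$ solves Eq. (3) whenever

$$\dot e=-4K\sin\chi,\qquad\dot\chi=Ve .$$

This is a pendulum. The flux stays on its line at all couplings and amplitudes.

Second, Eq. (3) is invariant under $(\eta,n,K,t)\to(\lambda\eta,\lambda n,\lambda^2K,t/\lambda)$. This remains true if the end densities are clamped, as in Ref. [4]. Any value of $y$ at which the classical flux changes its behavior can thus be moved by changing the initial amplitude.

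## IV. PHASE STRUCTURE

As in Ref. [4], we identify the Higgs phase with phase coherence of the atoms, and call the phase without it the confinement phase. Define

$$C_{aa'}=\langle\Omega,\cos(\theta_a-\theta_{a'})\Omega\rangle,\qquad \mathcal M_L=N^{-2}\sum_{a,a'}C_{aa'},\qquad \mathcal M=\liminf_{L\to\infty}\mathcal M_L .$$

The order parameter $\mathcal M$ is the condensate fraction.

Setting $u=0$ gives the ordinary square-lattice rotor model. Let $\kappa$ be its critical point, the infimum of the ratios $K/V$ with $\mathcal M>0$.

**Theorem 3.** *We have $1/8\le\kappa\le0.21$. There is a continuous function $y_c(x)$ such that $\mathcal M=0$ for $y<y_c(x)$ and $\mathcal M>0$ for $y>y_c(x)$. It has the following properties.*

*(i) $y_c(x)$ is nonincreasing, and $xy_c(x)/(x+8)$ is nondecreasing.*

*(ii) For every $x>0$,*

$$\kappa\max\Big\{1,\frac1{2x}\Big\}\le y_c(x)\le\min\Big\{\kappa\Big(1+\frac8x\Big),\ 0.21+\frac{0.81}x\Big\}.\tag{8}$$

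*(iii) The lower bound is asymptotically exact at both ends:*

$$\lim_{x\to\infty}y_c(x)=\kappa,\qquad\lim_{x\to0}x\,y_c(x)=\kappa/2 .\tag{9}$$

*Moreover, with $|a-a'|$ the lattice distance,*

$$\mathcal M\ge1-\sqrt{\frac{0.21+0.81/x}{y}},\qquad 0\le C_{aa'}\le\big(8y\min\{1,2x\}\big)^{|a-a'|}.\tag{10}$$

The proof is in Appendix D. In atomic units, the second limit in Eq. (9) puts the transition at $J\rho_0\gamma^2\to\kappa/4$ as Gauss's law becomes exact. The factor $1/2$ arises because the Higgs field splits into two rotor models, each with hopping $2K$.

Reference [4] illustrates its confinement regime by a Bose-Hubbard GP run at $(x,y)=(0.625,2)$. For the GH model at these couplings, Eq. (10) gives $\mathcal M>0.13$, so this point lies in the Higgs phase. In the limit taken in Theorem 2, Eq. (10) gives $\mathcal M\to1$.

## V. IMPLEMENTATION WITH IMPERFECT COUPLINGS

An experiment will realize some real symmetric interaction matrix $A'$ and bond-dependent hoppings $K_b$. We allow $A'$ to have any range and no lattice symmetry. We assume that site potentials keep the background filling at $\rho_0$, so that no term linear in $\eta$ appears.

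**Theorem 4.** *Suppose that $(1-\zeta)A\le A'\le(1+\zeta)A$ as quadratic forms and that $|K_b/K-1|\le\zeta'$, where $0\le\zeta,\zeta'<1$. Put*

$$y_\pm=y\,\frac{1\pm\zeta'}{1\mp\zeta}.$$

*Then each correlation $C_{aa'}$ of the imperfect system lies between those of the ideal model at $(x,y_-)$ and $(x,y_+)$. In particular, the system has Higgs order if $y_->y_c(x)$ and has none if $y_+<y_c(x)$.*

*Proof.* Use Lemma 4 of Appendix C to compare with the two systems $((1\pm\zeta)A,(1\mp\zeta')K)$, and rescale the energy. ∎

These two systems attain the bounds, so the factors are optimal. Since $A\ge V$, the hypothesis holds if every row of $A'-A$ has absolute sum at most $\zeta V$.

For example, the excited-band method of Ref. [4] accepts a mismatch of about 5% on two diagonal neighbors of each site, and an unwanted coupling of $0.1u$ on the other two. If more distant overlaps are neglected, one may take $\zeta=0.31/x$.

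For the dipolar method, Ref. [4] suggested that the long-range tail may favor confinement. Lemma 4 shows that the confinement phase cannot shrink whenever the total correction $A'-A$, including its on-site part, is positive semidefinite.

## VI. CONCLUSION AND OUTLOOK

We have obtained the quantum decay law of an electric flux at large hopping, and located the phase boundary of the atomic GH model. The flux has a lifetime of order $\ell^2/\omega_0$ even when the condensate fraction is close to one. An experiment should therefore determine the phase from the coherence peak, and can use Eq. (7) as a benchmark for the dynamics.

Our theorems concern the Hamiltonian (1) and do not estimate finite-filling corrections. We have not determined the order of the transition or proved a mass gap below it. The flux dynamics near the boundary also remains open.

## APPENDIX A: CONSEQUENCES OF REFLECTION POSITIVITY

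This appendix also applies to $u=0$.

**Lemma 1.** *For $h\in\mathbb R^N$, $\phi\in\mathbb R$ and $c_a=\cos(\theta_a+\phi)$,*

$$G\ge K\,h\cdot\Delta c-\tfrac K2\,h\cdot\Delta h .\tag{A1}$$

*Proof.* By U(1) symmetry take $\phi=0$, and put $s_a=\sin\theta_a$. In the operator $H(h)=H-Kh\cdot\Delta c+\frac K2h\cdot\Delta h$, each bond contributes

$$\tfrac K2\big[(c_a-h_a-c_{a'}+h_{a'})^2+(s_a-s_{a'})^2\big]-K .$$

Compress $H(h)$ to trigonometric polynomials of bounded degree in each angle, and use a real basis. In this basis $c_a$ and $s_a$ are real matrices, while $\eta_a$ is imaginary.

Cut the torus into mirror halves along two lines that bisect bonds. The reflection preserves the set of marked plaquettes. A marked plaquette on the cut contributes the cross term $uQ\otimes Q=-uQ\otimes\bar Q$, where $Q$ is the sum of its two $\eta_a$ on one side. Hence

$$H(h)=H_1\otimes1+1\otimes H_2-\sum_jX_j\otimes\bar Y_j .$$

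Here $H_1$ and $H_2$ are real symmetric. The $X_j$ are the matrices $\sqrt K(c_a-h_a)$, $\sqrt Ks_a$ and $\sqrt uQ$ along the cut. The $Y_j$ are their counterparts on the other side.

Regard a ground state as a matrix $\psi$. The Kennedy-Lieb-Shastry inequality [13] states, for Hermitian $X$ and $Y$, that

$$2\,|{\rm Tr}\,\psi^\dagger X\psi Y|\le{\rm Tr}(|\psi^\dagger|X)^2+{\rm Tr}(|\psi|Y)^2 .$$

Use $|\psi^\dagger|$ and $|\psi|$ as trial states. The lowest eigenvalue then obeys $2E(h)\ge E(h^{(1)})+E(h^{(2)})$, where $h^{(i)}$ is the mirror-symmetric extension of $h$ from half $i$.

The function $E(h)$ depends only on $Bh$ and diverges with it, so it has a minimum. Choose a minimizer with the fewest bonds on which $b\cdot h\ne0$. If such a bond exists, cut through it. Both $h^{(i)}$ are then minimizers, and one has fewer such bonds, a contradiction. Thus $E(h)\ge E(0)$. Removing the degree cutoff proves Eq. (A1). ∎

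For $\psi=f\Omega$, integration by parts gives

$$\langle\psi,G\psi\rangle=\tfrac12\int\|\nabla f\|_A^2\,\Omega^2 .\tag{A2}$$

**Lemma 2.** *In every normalized state of finite energy, and for every bond,*

$$K\langle(1-\cos\theta_b)^2\rangle\le20\,(\langle G\rangle+2W).\tag{A3}$$

*Proof.* Let $\Delta^{-1}$ act on vectors of zero sum. The $2N$ numbers $b\cdot\Delta^{-1}b$ are equal and add up to $N-1$, so each is below $1/2$. Put $F=b\cdot c$ and choose $h=4s\Delta^{-1}b$ in Eq. (A1). This gives

$$G\ge4Ks(F-s)\qquad(s>0).$$

Apply this inequality to $w_s\psi$, where $w_s=(s-|F-2s|)_+$. By Eq. (A2) and $\|\nabla F\|_A^2\le2W$,

$$4Ks\langle(F-s)w_s^2\rangle\le\int w_s^2\|\nabla f\|_A^2\,\Omega^2+2W\langle\mathbf 1_{s<F<3s}\rangle .$$

Integrate over $s>0$ with the measure $ds/s$. Points with $F\le0$ do not contribute. For $0<F\le2$,

$$\int4(F-s)w_s^2\,ds=\frac5{54}F^4,\qquad\int w_s^2\,\frac{ds}s\le\frac{F^2}6\le\frac23,\qquad\int\mathbf 1_{s<F<3s}\frac{ds}s=\ln3 .$$

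Therefore $\frac5{54}K\langle F_+^4\rangle\le\frac43\langle G\rangle+2W\ln3$. The average of $F_+^4$ over $\phi$ is $\frac34(1-\cos\theta_b)^2$. The left side of Eq. (A3) is thus at most $19.2\langle G\rangle+31.7W$. ∎

For a momentum $k$ of the optical lattice, define

$$S(k)=\frac1N\sum_{a,a'}C_{aa'}e^{ik\cdot(a-a')},\qquad \Lambda_k=\frac1N\sum_{a,a'}A_{aa'}C_{aa'}e^{ik\cdot(a-a')},$$

and $\Delta_k=4-2\cos k_1-2\cos k_2$.

**Lemma 3.** *For $k\neq0$, $\ 0\le S(k)\le\sqrt{\Lambda_k/(2K\Delta_k)}$.*

*Proof.* Let $X=\sum_af_a\cos\theta_a$ with $f$ real and of zero sum. By U(1) symmetry, $X\Omega\perp\Omega$. Second-order perturbation theory in Eq. (A1), with $h\propto\Delta^{-1}f$, gives

$$\langle X\Omega,G^{-1}X\Omega\rangle\le f\cdot\Delta^{-1}f/(2K).$$

Equation (A2) and $\langle\sin\theta_a\sin\theta_{a'}\rangle=C_{aa'}/2$ give

$$\langle X\Omega,GX\Omega\rangle=\tfrac14\sum_{a,a'} A_{aa'}C_{aa'}f_af_{a'} .$$

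Take for $f$ the real and imaginary parts of $N^{-1/2}e^{ik\cdot a}$. The two values of $\|X\Omega\|^2$ add up to $S(k)/2$. The Cauchy-Schwarz inequality now gives the claim. ∎

## APPENDIX B: CALCULATION OF THE FLUX DYNAMICS

### 1. Proof of Theorem 1

The evolving state $\psi=f\Omega$ is smooth. Write $g=(2\langle G\rangle)^{1/2}$. For a real vector field $\alpha(\theta)$, Eq. (A2) implies

$$|{\rm Re}\langle\alpha\cdot A\eta\rangle|=\Big|\int\alpha\cdot A\,{\rm Im}(\bar f\nabla f)\,\Omega^2\Big|\le\langle\|\alpha\|_A^2\rangle^{1/2}\,g .\tag{B1}$$

We first bound the energy. Initially $g=\|n\|_A$ and $\langle\eta\rangle=n$. Conservation of $H_n$, together with Eq. (B1) for $\alpha=n_s$, gives

$$(g-\|n_s\|_A)^2\le g^2-2n_s\cdot A\langle\eta\rangle+\|n_s\|_A^2=\|n-n_s\|_A^2 .$$

Since $0\le VA^{-1}\le1$, we also have $\|n_s\|_A^2+\|n-n_s\|_A^2\le\|n\|_A^2$. Hence, at all times,

$$\langle G\rangle\le\|n\|_A^2,\qquad g+\|n_s\|_A\le\sqrt5\,\|n\|_A .\tag{B2}$$

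The Heisenberg equations are

$$\frac d{dt}\langle\eta\rangle=-K\sum_bb\,\langle\sin\theta_b\rangle,\qquad\frac d{dt}\langle\sin\theta_b\rangle={\rm Re}\langle\cos\theta_b\ b\cdot A(\eta-n_s)\rangle .$$

Put $z=A^{1/2}(\langle\eta\rangle-n_s)$ and $T=\sqrt K\,BA^{1/2}$, so that $T^TT=\hat\omega^2$. Then

$$\ddot z+\hat\omega^2z=\sqrt K\,T^Tj,\qquad j_b={\rm Re}\langle(1-\cos\theta_b)\ b\cdot A(\eta-n_s)\rangle .\tag{B3}$$

Moreover $\dot z(0)=0$, because $\Omega$ is even in $\theta$.

To bound $j$, let $v$ be a real unit vector indexed by the bonds. Then $v\cdot j={\rm Re}\langle\alpha\cdot A(\eta-n_s)\rangle$ with $\alpha=\sum_bv_b(1-\cos\theta_b)\,b$. This field satisfies

$$\|\alpha\|_A^2\le8W\sum_bv_b^2(1-\cos\theta_b)^2 .$$

Equations (A3), (B1) and (B2) therefore give

$$\sqrt K\,|j|\le\sqrt{800}\ \|n\|_A\sqrt{W(\|n\|_A^2+2W)} .$$

Finally, $\|\hat\omega^{-1}\sin(\hat\omega t)\,T^T\|\le1$ for all $t$, by the polar decomposition of $T$. Gapless modes thus cause no additional growth. Duhamel's formula for Eq. (B3) gives Eq. (5). ∎

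### 2. Proof of Theorem 2

For $\ell<L$, the vector $D\sigma$ has two nonzero entries, both of modulus one. Thus $\|n\|_A^2=m^2(V\ell+2u)$. By Theorem 1, replacing $\langle\eta\rangle$ by $\eta_{\rm lin}$ changes $P$ by $O(t\sqrt\ell)=O(\ell^{5/2}y^{-1/2})$. This tends to zero.

With $\xi=V^{1/2}A^{-1/2}n$, Eq. (4) gives

$$n\cdot\eta_{\rm lin}=n\cdot n_s+\xi\cdot\cos(\hat\omega t)\xi .$$

We have $|\xi-n|\le|n_s|\le(u/V)|D^TDn|\le4|m|/x$. Up to a uniform error $O(\ell^{-1/2})$, it remains to evaluate $\sigma\cdot\cos(\hat\omega t)\sigma/\ell$.

Pass to the electric field by the alternating sign change. Then $\sigma$ equals one on $\ell$ consecutive links of direction 1. Take the Fourier transform on the gauge lattice, with phases referred to link midpoints. With $d_i=2\sin(p_i/2)$,

$$\Delta(p)=\begin{pmatrix}4&-d_1d_2\\-d_1d_2&4\end{pmatrix},\qquad A(p)=V+u\begin{pmatrix}d_1^2&d_1d_2\\d_1d_2&d_2^2\end{pmatrix}.$$

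As $L\to\infty$, uniformly on bounded time intervals,

$$\frac{\sigma\cdot\cos(\hat\omega t)\sigma}\ell\to\int\frac{d^2p}{(2\pi)^2}\,\frac{\sin^2(\ell p_1/2)}{\ell\sin^2(p_1/2)}\,\big[\cos\hat\omega(p)t\big]_{11}.\tag{B4}$$

The matrix $\hat\omega(p)^2/K$ is independent of $K$. At $p_1=0$ it equals ${\rm diag}(4V,\,4V+4ud_2^2)$. For fixed $p_2\ne0$, its lower eigenvalue $\lambda(p)$ is therefore simple near $p_1=0$, and the eigenvector tends to $(1,0)$.

This matrix is similar to $\Delta(p)A(p)$, and direct multiplication gives

$$\det[\Delta(p)A(p)-4V]=Vu\,d_1^2d_2^2\,(8-x-d_1^2-d_2^2).$$

The upper eigenvalue contributes to this determinant a factor tending to $4ud_2^2$. Hence $\lambda-4V=\frac V4p_1^2(8-x-d_2^2)+o(p_1^2)$, or

$$\sqrt{K\lambda}=\omega_0\Big[1+\frac{p_1^2}{32}(6-x+2\cos p_2)+o(p_1^2)\Big].$$

Set $p_1=q/\ell$ and $\tau=\omega_0t/\ell^2$. For fixed $q$ and $p_2\neq0$,

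$$\big[\cos\hat\omega(p)t\big]_{11}-\cos\Big[\omega_0t+\frac{\tau q^2}{32}(6-x+2\cos p_2)\Big]\to0,$$

uniformly for $0\le\tau\le\tau_0$. In the variable $q$, the weight in Eq. (B4) tends to $4\sin^2(q/2)/q^2$ and is bounded by $\min(1,\pi^2/q^2)$. Dominated convergence applies, and the integral over $p_2$ produces the Bessel function in Eq. (6). ∎

## APPENDIX C: COMPARISON OF TWO ROTOR SYSTEMS

Consider finitely many angles with Hamiltonian $\frac12\eta\cdot A\eta-\sum_bK_b\cos(b\cdot\theta)$. Here $A$ is any real positive definite matrix, and $b$ runs over any finite set of integer vectors. For an integer vector $n$, let $C(n)$ be the ground-state expectation of $\cos(n\cdot\theta)$. Primes refer to a second such system, and $\delta(n)=C(n)-C'(n)$.

**Lemma 4.** *If $A\le A'$ as quadratic forms and $K_b\ge K'_b\ge0$, then for all integer vectors $n$ and $l$,*

$$0\le C'(n)\le C(n),\qquad C(l)\,\delta(n+l)\le2\delta(l)+6\sqrt{\delta(n)} .\tag{C1}$$

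*If $A$ is diagonal, this remains true when some angles of the first system are frozen at zero.*

*Proof.* Let $\mathsf p_A(\theta)=\sum_\nu e^{-\varepsilon\nu\cdot A\nu/2+i\nu\cdot\theta}$ be the heat kernel, where $\nu$ runs over integer vectors. Give a path with free ends the weight

$$\prod_j\mathsf p_A(\theta^{j+1}-\theta^j)\prod_j\exp\Big[\varepsilon\sum_bK_b\cos(b\cdot\theta^j)\Big].$$

By the Trotter formula, the law of the middle slice tends to $\Omega^2d\theta$ when first $\varepsilon\to0$ and then the duration tends to infinity.

Take independent paths for the two systems, and substitute $\theta=\alpha-\beta$, $\theta'=\alpha+\beta$. This map preserves the normalized Haar measure. We claim that the product weight is a positive semidefinite kernel in $(\alpha,\beta)$. Sums, products and exponentials of such kernels are again positive semidefinite, so it suffices to check the two kinds of factor.

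For the hopping,

$$K_b\cos(b\cdot\theta)+K_b'\cos(b\cdot\theta')=(K_b+K_b')\cos(b\cdot\alpha)\cos(b\cdot\beta)+(K_b-K_b')\sin(b\cdot\alpha)\sin(b\cdot\beta).$$

For the heat kernels, put $p=\nu+\nu'$ and $q=\nu-\nu'$. Then

$$\mathsf p_A(\alpha-\beta)\,\mathsf p_{A'}(\alpha+\beta)=\sum_{p,q}w_pw_q\,\mathbf 1_{p\equiv q\ ({\rm mod}\ 2)}\ e^{\varepsilon p\cdot(A'-A)q/4}\ e^{ip\cdot\alpha-iq\cdot\beta},$$

with $w_p=e^{-\varepsilon p\cdot(A+A')p/8}$. The coefficient is positive semidefinite in $(p,q)$, because $A'-A\ge0$. This proves the claim.

A positive semidefinite kernel has a nonnegative integral. Therefore any continuous observable that is such a kernel has nonnegative expectation in the product of the two ground states. To freeze an angle, add $-h\cos\theta_a$ to the first Hamiltonian and let $h\to\infty$ before the other limits.

Following Ref. [16], take the observable

$$[\cos(n\cdot\theta)-\cos(n\cdot\theta')]\,e^{\lambda\cos(l\cdot\theta)\cos(l\cdot\theta')}=2\Phi(\alpha)\Phi(\beta),$$

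where $\lambda$ is real and $\Phi(\alpha)=\sin(n\cdot\alpha)\,e^{\lambda\cos(2l\cdot\alpha)/2}$. The choice $\lambda=0$ gives $\delta(n)\ge0$. Comparison with zero hopping gives $C'(n)\ge0$.

For $|\lambda|\le1$, the bound $|e^s-1-s|\le s^2$ yields $0\le\delta(n)+\lambda Z+2\lambda^2$, where

$$Z=\tfrac12C(l)[\delta(n+l)+\delta(n-l)]-\delta(l)\,\langle\cos(n\cdot\theta)\cos(l\cdot\theta)\rangle .$$

Take $\lambda=-\sqrt{\delta(n)/2}$, or let $\lambda\uparrow0$ if $\delta(n)=0$. This gives $Z\le2\sqrt{2\delta(n)}$. Since $Z\ge\frac12C(l)\delta(n+l)-\delta(l)$, Eq. (C1) follows. ∎

## APPENDIX D: LOCATION OF THE PHASE BOUNDARY

We prove Theorem 3 in five steps. The symbol $\int$ denotes the normalized integral over the Brillouin zone.

### 1. Order at large hopping

Let $g_1$ and $g_2$ be the correlations along a side and along a diagonal of a marked plaquette. By symmetry,

$$\Lambda_k=V+2u\,[1+g_1(\cos k_1+\cos k_2)+g_2\cos k_1\cos k_2]\le W .$$

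Define

$$I_0=\int\Delta_k^{-1/2},\qquad I_1=\int\cos k_1\,\Delta_k^{-1/2},\qquad I_2=\int\cos k_1\cos k_2\,\Delta_k^{-1/2}.$$

The representation $\Delta_k^{-1/2}=\int_0^\infty(\pi s)^{-1/2}e^{-s\Delta_k}ds$ factorizes the momentum integrals and shows that $0\le I_2\le I_1$.

The sum rule is $1-\mathcal M_L=N^{-1}\sum_{k\ne0}S(k)$. Lemma 3 and the Cauchy-Schwarz inequality turn it into

$$(1-\mathcal M)^2\le\frac{I_0}{2K}\big[VI_0+2u(I_0+3I_1)\big].\tag{D1}$$

To bound $I_0$, put $\beta_j=\binom{2j}j4^{-j}$, so that $\beta_j\le(\pi j)^{-1/2}$. Expanding in $(\cos k_1+\cos k_2)/2$ gives

$$2I_0=\sum_{j\ge0}\beta_{2j}\beta_j^2\le1+\frac3{32}+\frac{315}{8192}+\frac1{\pi\sqrt{2\pi}}\int_{5/2}^\infty s^{-3/2}ds<1.294 .$$

Since $\int\Delta_k=4$ and $\int\Delta_k^2=20$, Hölder's inequality gives $\int\Delta_k^{1/2}\ge8/\sqrt{20}$. Hence $I_1=I_0-\frac14\int\Delta_k^{1/2}<0.2$.

The right side of Eq. (D1) is thus at most $(0.21V+0.81u)/K$. This proves the first bound in Eq. (10). Setting $u=0$ gives $\kappa\le0.21$.

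### 2. Monotonicity

By Lemma 4, $\mathcal M$ is nondecreasing in $K$. So the threshold $y_c$ exists, and it is finite by step 1.

The matrix $A/V=1+D^TD/x$ decreases with $x$. The matrix $A/W=1-(8-D^TD)/(x+8)$ increases with $x$. Their critical hoppings are $y_c$ and $xy_c/(x+8)$, respectively. Lemma 4 therefore proves (i), and the two monotonicities together imply continuity.

Comparison with the scalar matrices $V$ and $W$ gives $\kappa\le y_c\le\kappa(1+8/x)$. This proves the first limit in Eq. (9).

### 3. Freezing the gauge field

Introduce link angles $\vartheta_a$ and Higgs angles $\varphi_r$, and put

$$\tilde H=-\frac V2\sum_a\partial_{\vartheta_a}^2-\frac u2\sum_r\partial_{\varphi_r}^2-K\sum_b\cos\theta_b,\qquad\theta=\vartheta+D^T\varphi .$$

On functions of $\theta$, the operator $\tilde H$ acts as $H$. So $\Omega(\vartheta+D^T\varphi)$ is a positive eigenfunction, and hence the ground state. The two models have the same ground-state energy and the same distribution of $\theta$.

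Now freeze $\vartheta=0$, as in the classical comparison of Ref. [18], and denote the frozen model by a star. The marked plaquettes form two square lattices of side $L/2$. Each bond lies within a plaquette of one lattice and joins adjacent plaquettes of the other. Each such adjacent pair is joined by two bonds.

The frozen model thus consists of two independent rotor models, with interaction $u$ and hopping $2K$. Let $\Gamma$ be their two-point function. Lemma 4 gives

$$C_{aa'}\le C^*_{aa'}=\Gamma(z)\,\Gamma(z'),\tag{D2}$$

where, componentwise,

$$z=\lfloor a/2\rfloor-\lfloor a'/2\rfloor,\qquad z'=\lceil a/2\rceil-\lceil a'/2\rceil,\qquad z+z'=a-a' .$$

Using $\Gamma(z')\le1$ and averaging, we find $\mathcal M=0$ if $2K/u<\kappa$. This completes Eq. (8).

### 4. Decay at small hopping

We use the standard mean-field bound for the ordinary rotor model. That model is the continuous-time limit of a classical plane rotator with spatial coupling $\varepsilon K$ and temporal coupling $1/(\varepsilon V)$.

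The Lieb-Rivasseau inequality [19] applies to ferromagnetic plane rotators. If a set $\Sigma$ separates $i$ from $j$, it states that

$$\langle\cos(\theta_i-\theta_j)\rangle\le\sum_{s\in\Sigma}\langle\cos(\theta_i-\theta_s)\rangle_{\rm in}\,\langle\cos(\theta_s-\theta_j)\rangle,$$

where "in" retains only the couplings on the side of $i$.

Take for $\Sigma$ the four time lines adjacent to that of $i$. The inner graph is a tree, so its correlations are products over edges. A temporal edge contributes $\varrho=1-\varepsilon V/2+O(\varepsilon^2)$, and a spatial edge contributes at most $\varepsilon K/2$. The inner correlations therefore sum to at most

$$2\varepsilon K\,\frac{1+\varrho}{1-\varrho}\longrightarrow\frac{8K}V .$$

Iteration bounds the two-point function by $(8K/V)^{|a-a'|}$, so $\kappa\ge1/8$.

By Lemma 4 the same bound holds for $u>0$. Applying it to both factors in Eq. (D2) gives also $C_{aa'}\le(16K/u)^{|a-a'|}$. This completes Eq. (10).

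### 5. The limit of exact Gauss's law

Fix $u$ and $K>K_0>\kappa u/2$. We must show that $\mathcal M>0$ for all sufficiently small $V$. Let $\mu>0$ be the order parameter of the ordinary rotor model at the ratio $2K_0/u$. We write $o_V(1)$ for a quantity that vanishes as $V\to0$, uniformly in $L$.

We first compare energies. As a trial state for $\tilde H$, take $\Omega^*(\varphi)\prod_a\chi(\vartheta_a)$, with $\chi$ smooth, real, even and normalized. It gives

$$\frac{E_0-E_0^*}N\le\frac V2\|\chi'\|^2+2K\big(1-\langle\cos\vartheta\rangle_\chi^2\big).$$

Choosing $\chi$ concentrated near zero and then $V$ small makes the right side $o_V(1)$.

Let $\delta_{K'}=C^*-C\ge0$ at hopping $K'$. Both energies vanish at zero hopping, and all bonds are equivalent. The Hellmann-Feynman theorem therefore gives

$$E_0-E_0^*=2N\int_0^K\delta_{K'}(b)\,dK' .$$

Hence there is a $K'\in[K_0,K]$, depending on $V$ and $L$, with $\delta_{K'}(b)=o_V(1)$.

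By Lemma 4, $C^*(b)$ is at least the correlation of an isolated pair of rotors with hopping $2K_0$. This is a positive constant. We can thus iterate the second inequality of Eq. (C1) along a lattice path. It shows that $\delta_{K'}(e_a-e_{a'})=o_V(1)$ at any fixed distance. By monotonicity in the hopping,

$$C_{aa'}(K)\ge C^*_{aa'}(K_0)-o_V(1).\tag{D3}$$

It remains to pass from fixed distances to long-range order. For even $R$, let $S_R$ be the average of $C_{aa'}(K)$ over pairs in an $R\times R$ square and over all positions of the square. Then

$$S_R=\mathcal M_L+\frac1N\sum_{k\ne0}|f_R(k)|^2S(k),\qquad f_R(k)=R^{-2}\sum_{a\in\{1,\dots,R\}^2}e^{ik\cdot a}.\tag{D4}$$

One quarter of the pairs have $a-a'\in2\mathbb Z^2$, and for these $C^*_{aa'}=\Gamma((a-a')/2)^2$. The other pairs contribute nonnegatively. By the analogue of Eq. (D4), the block average of $\Gamma$ is at least the finite-volume order parameter of the rotor model. Jensen's inequality and Eq. (D3) give

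$$\liminf_{L\to\infty}S_R\ge\mu^2/4-o_V(1).$$

Combining this with Eq. (D4) and Lemma 3, we obtain, for $V\le u$,

$$\mathcal M\ge\frac{\mu^2}4-o_V(1)-\sqrt{\frac{9u}{2K}}\int|f_R(k)|^2\Delta_k^{-1/2}.$$

Since $\Delta_k^{-1/2}$ is integrable, the last term vanishes as $R\to\infty$. Choose $R$ large and then $V$ small. The right side is positive, which proves the second limit in Eq. (9). ∎
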